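# Maximal ranks of Ext(G, ℤ) with continuum ℵ₂ and without supercompact cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Strüngmann used a supercompact cardinal to obtain a model in which all ranks of $\operatorname{Ext}(G,\mathbb Z)$ are as large as possible for every torsion-free abelian group $G$. In their model the continuum is weakly inaccessible. We obtain the same conclusion from an $\omega_1$-strongly compact cardinal, with the continuum prescribed in advance. In particular the continuum can be $\aleph_2$, the least possible value. Without large cardinals we obtain the conclusion for all groups of cardinality at most $\beth_\omega$, and this bound is also optimal.

## 1. Introduction

Let $G$ be a torsion-free abelian group. The group $\operatorname{Ext}(G,\mathbb Z)$ is divisible, so it is determined by its torsion-free rank $r_0(G)$ and its $p$-ranks $r_p(G)$. Put
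$$\varphi_0(G)=\min\{\operatorname{rk}H: G/H\text{ is free}\},\qquad \varphi_p(G)=\min\{\dim_{\mathbb F_p}H/pH: G/H\text{ is free}\}.$$
If $G/H$ is free, then $\operatorname{Ext}(G,\mathbb Z)\cong\operatorname{Ext}(H,\mathbb Z)$. Hence the right-hand sides of the following formulas are upper bounds in ZFC:
$$r_0(G)=2^{\aleph_0+\varphi_0(G)}\quad\text{if $G$ is not free},\tag{$M_0$}$$
$$r_p(G)=\begin{cases}\varphi_p(G)&\text{if $\varphi_p(G)$ is finite},\\ 2^{\varphi_p(G)}&\text{otherwise}.\end{cases}\tag{$M_p$}$$

Let $\mathsf{Max}$ say that every torsion-free $G$ satisfies $(M_0)$ and all the $(M_p)$. Let $\mathsf{Max}_p(\lambda)$ say that $(M_p)$ holds whenever $\varphi_p(G)\le\lambda$.

A group is *$\kappa$-free* if its subgroups of size $<\kappa$ are free. It is *coseparable* if it is $\aleph_1$-free and $r_p=0$ for all primes $p$. Under $\mathsf{Max}$, coseparable groups are free.

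For singular $\mu$ of cofinality $\omega$, the principle $*(\mu)$ says that there are $\mu^+$ countably infinite subsets of $\mu$, any $\mu$ of which can be made pairwise disjoint by deleting finitely many points from each.

### Previous results

* Hiller, Huber and Shelah [HHS] proved $(M_0)$ from $V=L$. Eklof and Huber [EH] needed only that Whitehead groups are free.
* Under CH there is a non-free coseparable group (Chase [Ch]; see [EM, XII.4.10]). So $\mathsf{Max}$ implies $2^{\aleph_0}\ge\aleph_2$. In $L$ the $p$-ranks are almost arbitrary [MRS].
* Mekler and Shelah [MS] showed that after adding $\kappa$ Cohen reals, coseparable groups of size $<\kappa$ are free. From a supercompact cardinal they obtained models in which all coseparable groups are free. One has a large continuum and $2^{\aleph_0}<2^{\aleph_1}$. Another has $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
* Shelah and Strüngmann [SS, Theorem 4.3] obtained $\mathsf{Max}$ by adding $\kappa$ Cohen reals to a model in which $\kappa$ is supercompact and diamond principles hold above $\kappa$. To my knowledge this is the best previous consistency result for $\mathsf{Max}$. The recent work on Cohen forcing and Whitehead groups in [BLS, UW] concerns the vanishing of Ext, and does not compute its $p$-ranks.

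Large cardinals are needed because of the following construction, refined in [SS, §5].

**Fact 1.1** ([MS, Theorem 12 and its proof]). *Let $\mu$ be a singular strong limit cardinal of cofinality $\omega$, and assume $2^\mu=\mu^+$ and $*(\mu)$. Then there is a non-free coseparable group $G$ of size $\mu^+$ with a subgroup $G_0$ of size $\mu$ such that $G/G_0$ is divisible. In particular $\mathsf{Max}_p(\mu)$ fails for all $p$.*

### New results

A cardinal $\kappa$ is *$\omega_1$-strongly compact* if $\mathcal P_\kappa(\lambda)$ carries a countably complete fine ultrafilter for every $\lambda\ge\kappa$. Strongly compact cardinals, and so supercompact cardinals, have this property. The least cardinal with this property can be singular [BM]. As far as I know, it is open whether these three hypotheses are equiconsistent.

**Theorem A.** *Assume CH. Let $\aleph_2\le\theta\le\kappa$, where $\theta^{\aleph_0}=\theta$, $\kappa^{\aleph_0}=\kappa$ and $\kappa$ is regular. Put $\nu=2^\kappa$. The product*
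$$\mathbb P=\operatorname{Add}(\omega_1,\nu)\times\operatorname{Add}(\omega,\theta)$$
*preserves cofinalities and forces $2^{\aleph_0}=\theta<2^{\aleph_1}=\nu$. Moreover:*

1. *$\mathbb P$ forces $\mathsf{Max}_p(\kappa)$ for all primes $p$.*
2. *If there is an $\omega_1$-strongly compact cardinal $\le\kappa$, then $\mathbb P$ forces $\mathsf{Max}$.*

**Corollary.** *If an $\omega_1$-strongly compact cardinal is consistent with ZFC, then so is $\mathsf{Max}$ together with $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$.*

This weakens the large cardinal hypothesis of [SS], removes its diamond hypotheses, and lowers the continuum to the optimal value. It also weakens the hypothesis used in [MS] for "all coseparable groups are free and $2^{\aleph_0}=\aleph_2$".

**Theorem B.** *Every model of GCH has a cofinality-preserving class forcing extension in which $2^{\aleph_0}=\aleph_2$, $2^\lambda=\lambda^+$ for $\lambda\ge\aleph_2$, and the following hold.*

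1. *Every torsion-free group of size $\le\beth_\omega$ satisfies $(M_0)$ and all the $(M_p)$.*
2. *For every $p$ and $\lambda$, $\mathsf{Max}_p(\lambda)$ holds if and only if $*(\mu)$ fails for every singular $\mu\le\lambda$ of cofinality $\omega$.*

In these models, Fact 1.1 is therefore the only obstruction. The bound in (1) cannot be raised without large cardinals. Indeed, if $0^\sharp$ does not exist, then $\mu=\beth_\omega$ satisfies $2^\mu=\mu^+$ and $\square_\mu$, hence $*(\mu)$. Fact 1.1 then gives a counterexample of size $\beth_\omega^+$.

The diamond principles are replaced by a ZFC theorem with no hypothesis on cardinal arithmetic.

**Theorem C.** *Let $\kappa$ be regular and uncountable. If every $\kappa$-free group is free and $\mathsf{Max}_p(\kappa)$ holds, then $(M_p)$ holds for every torsion-free group.*

The other main ingredient is Proposition 4.3. It shows that countably closed forcing can do the work that Cohen reals do in [MS] and [SS], as long as $G/pG$ is uncountable. This is why the continuum can stay small.

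## 2. Algebraic preliminaries

We use the following standard facts about torsion-free groups; see [EM] and [Fu].

* **Countable groups.** A countable group is free if and only if its finite rank subgroups are finitely generated (Pontryagin). It is always of the form $N\oplus F$ with $F$ free and $\operatorname{Hom}(N,\mathbb Z)=0$ (Stein). It satisfies $(M_0)$ [EM, XII.4.1].
* **Singular compactness** [Sh]. If $\mu$ is singular, a $\mu$-free group of size $\mu$ is free.
* **Filtrations.** Let $|G|=\lambda$ be regular and uncountable. A filtration is a continuous increasing $\lambda$-chain of subgroups of size $<\lambda$ with union $G$. If some filtration has stationarily many non-free successive factors, then $G$ is not free. If $\varphi_0(G)=\lambda$, in particular if $G$ is $\lambda$-free and not free, there is such a filtration by pure subgroups.

Fix a prime $p$. Write $\varphi=\varphi_p$, and call $d(G)=\dim G/pG$ the *dimension* of $G$. A *lift* of $f:G\to\mathbb F_p$ is a homomorphism $g:G\to\mathbb Z$ whose reduction $\bar g$ modulo $p$ is $f$. Put
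$$E(G)=\operatorname{Hom}(G,\mathbb F_p)\big/\{\bar g:g\in\operatorname{Hom}(G,\mathbb Z)\}.$$
Then $r_p(G)=\dim E(G)$. When infinite, this equals $|E(G)|$.

A *$p$-basis* is a set $X\subseteq G$ representing a basis of $G/pG$. It identifies $\operatorname{Hom}(G,\mathbb F_p)$ with $\mathbb F_p^X$. It also represents a basis of $G/p^nG$ over $\mathbb Z/p^n$ for each $n$. So each $a\in G$ has coordinates $a(x)$ in the ring $\mathbb Z_p$ of $p$-adic integers, and only finitely many are nonzero modulo any given $p^n$. The set $\operatorname{supp}a=\{x:a(x)\ne0\}$ is countable, and
$$g(a)=\sum_{x\in X}a(x)g(x)\quad\text{in }\mathbb Z_p\qquad(g\in\operatorname{Hom}(G,\mathbb Z)).\tag{1}$$
Thus $g$ is determined by $g{\restriction}X$.

For $Y\subseteq X$ let $G_Y=\{a:\operatorname{supp}a\subseteq Y\}$. This is a pure subgroup with $p$-basis $Y$, and $G_\emptyset=p^\omega G=\bigcap_np^nG$. A group $G$ is *$p$-reduced* if $p^\omega G=0$. In that case $|G|\le(d(G)+\aleph_0)^{\aleph_0}$. Every $G/G_Y$ is $p$-reduced.

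**Lemma 2.1.** *Let $B$ be pure in $G$.*

1. *Every $p$-basis of $B$ extends to one of $G$. We have $d(G)=d(B)+d(G/B)$ and $\varphi(G)\le d(B)+\varphi(G/B)$.*
2. *$r_p(B)\le r_p(G)$ and $|E(G/B)|\le|E(G)|\cdot\aleph_0^{\,d(B)}$.*
3. *$\varphi(G)=0$ if and only if $G/p^\omega G$ is free. In that case $\varphi(B)=0$.*
4. *There is a $p$-reduced $G'$ with $|G'|\le|G|$, $E(G')\cong E(G)$ and $d(G')=\varphi(G')=\varphi(G)$.*
5. *$(M_p)$ holds if $\varphi(G)$ is finite.*

*Proof.* (1) The sequence $0\to B\to G\to G/B\to0$ stays exact modulo $p$. For the last inequality, take the preimage of a subgroup witnessing $\varphi(G/B)$.

(2) Restriction maps $E(G)$ onto $E(B)$. Suppose $f,f':G/B\to\mathbb F_p$, viewed as maps on $G$, have lifts that agree on $B$. Then $f-f'$ lifts on $G/B$. So the kernel of $E(G/B)\to E(G)$ has size at most $|\operatorname{Hom}(B,\mathbb Z)|\le\aleph_0^{\,d(B)}$.

(3) Both conditions say that $G$ is the direct sum of a $p$-divisible group and a free group. Also $B/p^\omega B$ embeds in $G/p^\omega G$.

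(4) Write $G=H\oplus F$ with $F$ free and $d(H)=\varphi(G)$, and take $G'=H/p^\omega H$.

(5) If $d(G')=\varphi(G')$ is finite, then $G'$ has no summand $\mathbb Z$. Hence $E(G')=\operatorname{Hom}(G',\mathbb F_p)$. ∎

*Remark.* The invariant $\varphi_p(G)$ is also the least rank of a pure $H\le G$ with $\varphi_p(G/H)=0$. One inequality is Lemma 2.1(1). For the other, take the pure hull of a $p$-basis of a subgroup witnessing $\varphi_p(G)$. So $\varphi_p$ is the free $p$-rank of [SS, Definition 3.2], where the quantity minimized must be read as the rank of $H$. If it is read as $\varphi_0(H)$, even the upper bound fails: consider a pure rank two subgroup of $\widehat{\mathbb Z}$ that contains $\mathbb Z$ and projects injectively to $\mathbb Z_p$. No result of [SS] is used below.

## 3. Results in ZFC

### 3.1. Chains with large factors

The coding in the next proof is modelled on Devlin and Shelah's proof of the weak diamond [DS].

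**Lemma 3.1.** *Let $\langle H_\alpha:\alpha\le\gamma\rangle$ be a continuous increasing chain of pure subgroups of $H_\gamma$, with $\gamma>0$ and $H_0=0$. Suppose that for each $\alpha<\gamma$ the cardinal $\mu_\alpha=d(H_{\alpha+1})$ is infinite and $r_p(H_{\alpha+1}/H_\alpha)=2^{\mu_\alpha}$. Then $r_p(H_\gamma)=2^{d(H_\gamma)}$.*

*Proof.* We use induction on $\gamma$. Put $\lambda=d(H_\gamma)$. By induction and Lemma 2.1(2), we may assume
$$2^{d(H_\beta)}<2^\lambda\qquad\text{for all }\beta<\gamma.\tag{2}$$
If $\gamma=\alpha+1$, the result follows from (2) and the second inequality of Lemma 2.1(2). So let $\gamma$ be a limit ordinal.

Choose a continuous increasing chain of $p$-bases $X_\alpha$ of the $H_\alpha$, and put $X=X_\gamma$. The restriction of $f\in\mathbb F_p^X$ to $X_{\alpha+1}\setminus X_\alpha$ defines a homomorphism $H_{\alpha+1}/H_\alpha\to\mathbb F_p$. Let $\Lambda_\alpha(f)$ be its class in $E(H_{\alpha+1}/H_\alpha)$. The linear map $(\Lambda_\alpha)_{\alpha<\gamma}$ is onto the product of these spaces.

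If $g:H_\gamma\to\mathbb Z$ vanishes on $X_\alpha$, it vanishes on $H_\alpha$, so $\Lambda_\alpha(\bar g)=0$. By linearity,
$$\Lambda_\alpha(\bar g)\text{ depends only on }g{\restriction}X_\alpha.\tag{3}$$

Put $C_\alpha=\mathbb F_p^{\mu_\alpha}$. The spaces $E(H_{\alpha+1}/H_\alpha)$ and $C_\alpha^{X_{\alpha+1}}$ both have dimension $2^{\mu_\alpha}$. Identify them, so that $\Lambda_\alpha$ has components $\Lambda_{\alpha,x}:\mathbb F_p^X\to C_\alpha$ for $x\in X_{\alpha+1}$.

For $x\in X$ let $i(x)$ be least with $x\in X_{i(x)+1}$. Let $Z_x$ be the cokernel of
$$\operatorname{Hom}(H_\gamma,\mathbb Z)\longrightarrow\prod_{i(x)\le\alpha<\gamma}C_\alpha,\qquad g\longmapsto(\Lambda_{\alpha,x}(\bar g))_\alpha .$$
Then $E(H_\gamma)$ maps onto $\prod_{x\in X}Z_x$. It suffices to show that every $Z_x$ is nonzero.

Suppose $Z_x=0$, and put $i=i(x)$. Fix injections $e_\alpha:\mathbb Z^{X_{\alpha+1}}\to C_\alpha$. Given any function $g_0\in\mathbb Z^X$, choose successively $g_1,g_2,\ldots\in\operatorname{Hom}(H_\gamma,\mathbb Z)$ with
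$$\Lambda_{\alpha,x}(\bar g_{n+1})=e_\alpha(g_n{\restriction}X_{\alpha+1})\qquad(i\le\alpha<\gamma).$$
By (3), for $\alpha\ge i$ the sequence $\langle g_n{\restriction}X_\alpha:n<\omega\rangle$ determines $\langle g_n{\restriction}X_{\alpha+1}:n<\omega\rangle$. By induction on $\alpha$, using continuity at limits, $\langle g_n{\restriction}X_i:n<\omega\rangle$ determines $g_0$. Hence $2^\lambda\le2^{\mu_i}$, contradicting (2). ∎

### 3.2. Towers

Let $\kappa$ be regular and uncountable. A *$\kappa$-tower of length $\gamma$* in $G$ is a continuous increasing chain $\langle T_\alpha:\alpha\le\gamma\rangle$ of pure subgroups with $T_0=0$ and
$$d(T_{\alpha+1}/T_\alpha)<\kappa,\qquad\varphi(T_{\alpha+1}/T_\alpha)>0\qquad(\alpha<\gamma).$$
We have $d(T_\alpha)<\kappa$ for $\alpha<\kappa$, and $d(T_\alpha)=|\alpha|$ for $\alpha\ge\kappa$.

**Lemma 3.2.** *In a $\kappa$-tower of length $\kappa$, $\varphi(T_\kappa)=\kappa$.*

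*Proof.* Suppose $T_\kappa=B\oplus F$ with $F$ free and $d(B)<\kappa$. Let $\pi$ be the projection onto $F$. Each $\pi(T_\alpha)$, for $\alpha<\kappa$, is free of rank at most $d(T_\alpha)<\kappa$.

Choose $\alpha_0<\kappa$ such that $T_{\alpha_0}$ contains a $p$-basis of $B$. Then choose increasing $\alpha_n<\kappa$, and subsets $Y_n$ of size $<\kappa$ of a fixed basis of $F$, with
$$\pi(T_{\alpha_n})\subseteq\langle Y_n\rangle\subseteq T_{\alpha_{n+1}}.$$
Put $\delta=\sup_n\alpha_n$ and $F'=\langle\bigcup_nY_n\rangle$. Then $F'\subseteq T_\delta\subseteq B\oplus F'$. The group $(B\oplus F')/T_\delta$ is $p$-divisible, and $T_\kappa/(B\oplus F')$ is free. So $\varphi(T_\kappa/T_\delta)=0$. Lemma 2.1(3) gives $\varphi(T_{\delta+1}/T_\delta)=0$, a contradiction. ∎

**Proof of Theorem C.** We first show, by induction on cardinals $\lambda\ge\kappa$, that $r_p(T_\lambda)=2^\lambda$ for every $\kappa$-tower of length $\lambda$. For $\lambda=\kappa$, use Lemma 3.2 and $\mathsf{Max}_p(\kappa)$.

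For $\lambda>\kappa$, divide $\lambda$ into consecutive intervals $[\xi_\alpha,\xi_{\alpha+1})$, $\alpha<\lambda$, of order types $\mu_\alpha=\max(\kappa,|\alpha|)$. Put $H_\alpha=T_{\xi_\alpha}$ and $H_\lambda=T_\lambda$. Then $d(H_{\alpha+1})=\mu_\alpha$, and $H_{\alpha+1}/H_\alpha$ is the top of a $\kappa$-tower of length $\mu_\alpha$. By induction its $r_p$ is $2^{\mu_\alpha}$. Lemma 3.1 gives $r_p(T_\lambda)=2^\lambda$.

Now let $\varphi(G)=\lambda>\kappa$. We build a $\kappa$-tower of length $\lambda$ in $G$. At stage $\alpha<\lambda$ we have $d(T_\alpha)<\lambda$, so $A=G/T_\alpha$ has $\varphi(A)>0$. Thus $A/p^\omega A$ is not free. By hypothesis it has a non-free pure subgroup of size $<\kappa$. Let $T_{\alpha+1}$ be the preimage of this subgroup in $G$. By Lemma 2.1(3) the new factor is as required. Finally, $r_p(G)\ge r_p(T_\lambda)=2^\lambda$. ∎

### 3.3. Singular dimension

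Singular compactness does not apply directly to a group of singular dimension $\mu$, since the group can have more than $\mu$ elements. Call $A$ *$\mu$-thin* if it is $p$-reduced, $d(A)=\mu<|A|$, and all its pure subgroups of dimension $<\mu$ are free.

**Lemma 3.3.** *Let $\varphi(G)=d(G)=\mu$ be singular, and let $\rho<\mu$ be regular and uncountable. Suppose every pure subgroup of $G$ of dimension $<\mu$ has $\varphi<\rho$. Then $\operatorname{cf}\mu=\omega$, and $G/B$ is $\mu$-thin for some pure $B$ with $d(B)<\rho$.*

*Proof.* By Lemma 3.2, an attempt to build a $\rho$-tower of length $\rho$ in $G$ must stop. So there is a pure $B$ with $d(B)<\rho$ such that all pure subgroups of $G/B$ of dimension $<\rho$ have $\varphi=0$. Replace $B$ by the preimage of $p^\omega(G/B)$; this does not change $d(B)$. Now $A=G/B$ is $p$-reduced, $\varphi(A)=d(A)=\mu$, and the pure subgroups of $A$ of dimension $<\rho$ are free.

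Let $H/B$ be pure in $A$ of dimension $<\mu$. Write $H=H_0\oplus F$ with $F$ free and $d(H_0)<\rho$. The projection of $B$ to $F$ has rank at most $d(B)$. After moving fewer than $\rho$ basis elements of $F$ into $H_0$, we may therefore assume $B\subseteq H_0$. Then $H/B\cong(H_0/B)\oplus F$ is free.

In particular $A$ is $\mu$-free and not free, so $|A|>\mu$ by singular compactness. Hence $A$ is $\mu$-thin.

Enumerate a $p$-basis of $A$ in type $\mu$. For each proper initial segment $Y$, the group $A_Y$ is free and so has size $<\mu$. If $\operatorname{cf}\mu>\omega$, these groups cover $A$, because supports are countable. This contradicts $|A|>\mu$. ∎

**Proposition 3.4.** *Let $\mu$ be singular, and assume $\mathsf{Max}_p(\lambda)$ for all $\lambda<\mu$. If $\varphi(G)=\mu$ and $r_p(G)<2^\mu$, then $\operatorname{cf}\mu=\omega$, $|G|>\mu$, and $*(\mu)$ holds.*

*Proof.* We may assume $d(G)=\mu$. Suppose that for every pure $B$ with $d(B)<\mu$ and every $\rho<\mu$, the group $G/B$ has a pure subgroup $H$ with $\rho\le\varphi(H)\le d(H)<\mu$. Passing to a summand, we can arrange $d(H)=\varphi(H)$.

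We can then build a continuous chain $\langle H_i:i\le\operatorname{cf}\mu\rangle$ of pure subgroups, starting at $0$ and with top of dimension $\mu$, such that
$$d(H_i)+\aleph_0\le\varphi(H_{i+1}/H_i)=d(H_{i+1}/H_i)<\mu .$$
Lemma 3.1 gives $r_p(G)=2^\mu$, a contradiction.

So Lemma 3.3 applies to some $G/B$. Thus $\operatorname{cf}\mu=\omega$ and $G$ has a $\mu$-thin quotient $A$. In particular $|G|>\mu$. Choose distinct $a_i\in A$ for $i<\mu^+$, and put
$$S_i=\{(n,a_i+p^nA):n<\omega\}.$$
These are countably infinite subsets of a set of size $\mu$.

Any $\mu$ of the $a_i$ lie in a pure subgroup of size $\mu$, which is free by singular compactness. Fix a basis of it, and let $\|a\|$ be the largest absolute value of a coefficient of $a$. If $i\ne j$, $\|a_j\|\le\|a_i\|$ and $p^n>2\|a_i\|$, then $a_i-a_j\notin p^nA$. So deleting from $S_i$ the pairs with $p^n\le2\|a_i\|$ makes the chosen sets pairwise disjoint. ∎

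### 3.4. The torsion-free rank

The following argument is due to Eklof and Huber [EH]. We include it because we need a version with a bound on cardinality.

**Proposition 3.5.** *Let $\lambda_0$ be infinite. If $(M_p)$ holds for all torsion-free groups of size $\le\lambda_0$, then so does $(M_0)$.*

*Proof.* Suppose $H$ is torsion-free, $|H|\le\lambda_0$ and $\operatorname{Ext}(H,\mathbb Z)=0$. Then $\varphi(H)=0$. Also $H$ cannot contain $\mathbb Z[1/p]$, since $\operatorname{Ext}(\mathbb Z[1/p],\mathbb Z)\ne0$. So $H$ is free.

To prove $(M_0)$, we may assume $|G|=\varphi_0(G)=\lambda>\aleph_0$. For regular uncountable $\mu$, call a continuous $\mu$-chain of pure subgroups of $G$ a *$\mu$-segment* if its terms have size $<\mu$ and stationarily many of its factors are non-free. If $\lambda$ is regular, there is a $\lambda$-segment.

Suppose $\lambda$ is singular. Let $B$ be pure, and let $\rho$ be regular and uncountable with $|B|<\rho<\lambda$. Try to build a $\rho$-segment starting at $B$ with all factors non-free. If this stops at $B'$, then $G/B'$ is $\rho$-free and not free. By singular compactness, the least size $\mu$ of a non-free pure subgroup of $G/B'$ is regular, and $\rho\le\mu<\lambda$. A filtration of that subgroup gives a $\mu$-segment above $B$. So we can concatenate $\operatorname{cf}\lambda$ segments whose lengths are cofinal in $\lambda$.

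In either case, split the stationary set of each $\mu$-segment into $\mu$ stationary sets. We obtain a continuous chain $\langle A_\alpha\rangle$ with union $A\le G$, and disjoint sets of indices $S_i$ for $i<\lambda$. Each $S_i$ is stationary in one segment, and $A_{\alpha+1}/A_\alpha$ is non-free for $\alpha\in S_i$.

Let $F$ and $F_\alpha$ be the free groups on the sets $A$ and $A_\alpha$, and let $K=\ker(F\to A)$. As $F_{\alpha+1}/F_\alpha$ is free, we can write $K\cap F_{\alpha+1}=(K\cap F_\alpha)\oplus K_\alpha$. Put $K^i=\bigoplus_{\alpha\in S_i}K_\alpha$. Then $\bigoplus_iK^i$ is a summand of $K$. Hence each $F/K^i$ is torsion-free, and there are surjections
$$\operatorname{Ext}(G,\mathbb Z)\to\operatorname{Ext}(A,\mathbb Z)\to\prod_{i<\lambda}\operatorname{Ext}(F/K^i,\mathbb Z).$$

The images of the $F_\alpha$ in $F/K^i$ form a chain whose factor at $\alpha\in S_i$ is $A_{\alpha+1}/A_\alpha$. Restricting to the segment containing $S_i$ shows that $F/K^i$ has a non-free subgroup. By the first paragraph, each factor of the product is a nonzero divisible group. An infinite product of such groups has an element of infinite order. So the product contains $\mathbb Z^\lambda$, and $r_0(G)=2^\lambda$. ∎

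## 4. Generic homomorphisms

Let $\lambda$ be uncountable, and let $G$ be $p$-reduced with $p$-basis $\{x_\alpha:\alpha<\lambda\}$. Regard supports as subsets of $\lambda$, so that $G_\delta=\{a:\operatorname{supp}a\subseteq\delta\}$. Consider three conditions.

* **(I)** $\lambda$ is regular, and for stationarily many $\delta<\lambda$ there is $\beta\in(\delta,\lambda)$ with $E(G_\beta/G_\delta)\ne0$.
* **(II)** $\lambda$ is regular, and for stationarily many limit $\delta<\lambda$ some support is an unbounded subset of $\delta$.
* **(III)** $\operatorname{cf}\lambda=\omega$ and $G$ is $\lambda$-thin.

**Lemma 4.1.** *If $\lambda$ is regular, $\varphi(G)=\lambda$, and $\mathsf{Max}_p(\mu)$ holds for all $\mu<\lambda$, then (I) or (II) holds.*

*Proof.* Otherwise there is a club $C$ of limit ordinals $\delta$ such that $G_\delta=\bigcup_{\alpha<\delta}G_\alpha$ and $E(G_\beta/G_\delta)=0$ for all $\beta\in(\delta,\lambda)$. These quotients are $p$-reduced of dimension $<\lambda$, so they are free by hypothesis. The chain $\langle G_\delta:\delta\in C\rangle$ is continuous with union $G$. Hence $G/G_{\min C}$ is free, contradicting $\varphi(G)=\lambda$. ∎

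A countably closed poset need not remain countably closed after Cohen reals are added. The next lemma compensates for this. It is a form of the familiar fact that Cohen forcing keeps the ground model reals nonmeagre.

**Lemma 4.2.** *Let $\Delta$ be generic over $U$ for $\mathbb C=\operatorname{Add}(\omega,\theta)$. Let $R\in U$ be a nonempty poset, and let $\langle D_n:n<\omega\rangle\in U[\Delta]$ be dense subsets of $R$. Then some decreasing $\omega$-sequence in $R$ belongs to $U$ and meets every $D_n$.*

*Proof.* Work in $U$, with names $\dot D_n$ forced to be dense. Take a countable $M\prec H(\chi)$, for large $\chi$, containing $R$, $\mathbb C$ and these names. Enumerate $(\mathbb C\cap M)\times\omega$ as $\langle(c_k,n_k):k<\omega\rangle$. Starting with $r_0\in R\cap M$, choose $r_{k+1}\le r_k$ and $c'_k\le c_k$ in $M$ with $c'_k\Vdash r_{k+1}\in\dot D_{n_k}$.

Given $c\in\mathbb C$ and $n$, take $k$ with $(c_k,n_k)=(c{\restriction}M,n)$. Since $\operatorname{dom}c'_k\subseteq M$, the conditions $c'_k$ and $c$ are compatible. So $\{c'_k:n_k=n\}$ is predense for each $n$, and $\Delta$ meets it. ∎

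We treat two settings together.

* **(a)** $W=V[\Gamma][\Delta]$ is an extension by the poset $\mathbb P$ of Theorem A, and $\aleph_1\le\lambda\le\kappa$. Put $\tau=\omega_1$.
* **(b)** $\lambda=\lambda^{<\lambda}$ is uncountable, $\nu=\lambda^+$, and $W=V[\Gamma]$ is an extension by $\operatorname{Add}(\lambda,\nu)$. Put $\tau=\lambda$ and let $\Delta$ be trivial.

In both settings the forcing is $\tau^+$-c.c., by the $\Delta$-system lemma, and preserves cofinalities. In (a), counting nice names shows that $W$ satisfies
$$2^{\aleph_0}=\theta,\qquad\kappa^{\aleph_0}=\kappa,\qquad2^{\aleph_1}=2^\kappa=\nu.\tag{4}$$

The finite steps in the next proof adapt the Cohen real arguments of [MS, Theorems 9 and 10].

**Proposition 4.3.** *In either setting, if $G$ satisfies (I), (II) or (III) in $W$, then $r_p(G)\ge\nu$ in $W$.*

*Proof.* We first define a linear map $\eta\mapsto f_\eta$ from $\mathbb F_p^\lambda$ to $\operatorname{Hom}(G,\mathbb F_p)$. In cases (II) and (III), put $f_\eta(x_\alpha)=\eta(\alpha)$.

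In case (I), fix a stationary set $S$ and witnesses $\beta(\delta)$ for $\delta\in S$. After intersecting $S$ with a club, the intervals $[\delta,\beta(\delta))$ are disjoint. For $\delta\in S$ choose a homomorphism $G_{\beta(\delta)}/G_\delta\to\mathbb F_p$ with no lift. Define $h_\delta:G\to\mathbb F_p$ to have the same values on the $x_\alpha$ with $\delta\le\alpha<\beta(\delta)$, and value $0$ on the other $x_\alpha$. Then
$$h_\delta\text{ has no lift that vanishes on }\{x_\alpha:\alpha<\delta\}.\tag{5}$$
Put $f_\eta=\sum_{\delta\in S}\eta(\delta)h_\delta$. At most one term is nonzero on each $x_\alpha$.

**Reduction to one generic function.** The group $G$ and these choices are coded by a subset of $\kappa$ in (a), and of $\lambda$ in (b). By the chain condition they lie in $U[\Delta]$, where $U$ is generated over $V$ by fewer than $\nu$ coordinates of $\Gamma$.

We may regard $W$ as an extension of $U[\Delta]$ by the poset $Q\in U$ of partial functions $\nu\times\lambda\to\mathbb F_p$ of size $<\tau$. This poset is $\tau$-closed in $U$ and $\tau^+$-c.c. in $U[\Delta]$. Let $\eta_\xi$, for $\xi<\nu$, be the rows of the generic function.

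It suffices to show that $f_{\eta_\xi-\eta_\zeta}$ has no lift when $\xi\ne\zeta$. Subtracting row $\zeta$ from row $\xi$ is an automorphism of the dense set of conditions in which these rows have equal domains. Rows can also be permuted. So it suffices to show that $f_\eta$ has no lift in $W$, where $\eta=\eta_0$.

Work in $U[\Delta]$. Suppose $q_0$ forces that $\dot g$ lifts $f_{\dot\eta}$ and, in case (I), that (5) holds for all $\delta\in S$. Write $s(q)=\{\alpha:(0,\alpha)\in\operatorname{dom}q\}$. Fix a function $\sigma:Q\times\lambda\to Q$ such that, for $q\le q_0$, the condition $\sigma(q,\alpha)$ extends $q$ and decides $\dot g(x_\alpha)$.

Call $N\in U$ *suitable* if $N\prec H(\chi)^U$, $N\cap\tau$ is an ordinal, and $N$ contains $Q$, $\lambda$, $q_0$, the Cohen poset and a name for $\sigma$. For suitable $N$, $q\in Q\cap N$ and $\alpha\in N\cap\lambda$, we have
$$s(q)\subseteq N\qquad\text{and}\qquad\sigma(q,\alpha)\in N.\tag{6}$$
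The second statement holds because, by the c.c.c., the possible values of $\sigma(q,\alpha)$ form a countable set belonging to $N$.

If $\lambda$ is regular, fix in $U$ a club $C\subseteq\lambda$ and an increasing chain $\langle N_\delta:\delta\in C\rangle$ of suitable models with $N_\delta\cap\lambda=\delta$.

**Cases (II) and (III).** There are an increasing chain $\langle M_n:n<\omega\rangle\in U$ of suitable models and an element $a\in G$ such that
$$\operatorname{supp}a\subseteq\bigcup_nM_n,\qquad\operatorname{supp}a\not\subseteq M_n\text{ for every }n.$$
In case (II), take a limit point $\delta$ of $C$ and $a$ with support an unbounded subset of $\delta$. Then $\operatorname{cf}\delta=\omega$, also in $U$. Put $M_n=N_{\delta_n}$, where the $\delta_n\in C$ increase to $\delta$. In case (III), take suitable models of size $<\lambda$ whose union includes $\lambda$. The union of the groups $G_{M_n\cap\lambda}$ has size at most $\lambda$, so we can choose $a$ outside it.

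Let $R=\{q\in Q\cap\bigcup_nM_n:q\le q_0\}$, which belongs to $U$. We claim that for each $m\in\mathbb Z$ the set
$$D_m=\{q\in R:q\Vdash\dot g(a)\ne m\}$$
is dense in $R$.

Let $q\in R\cap M_n$. Let $k$ be the least $p$-adic valuation of a coordinate $a(x_\alpha)$ with $\alpha\notin M_n$. The set $t$ of all $\alpha$ with $a(x_\alpha)\not\equiv0\pmod{p^{k+1}}$ is finite. The set $t\setminus M_n$ is nonempty, and the coordinates indexed by it have valuation exactly $k$.

By (6), extend $q$ to $q'\in M_n$ deciding $\dot g(x_\alpha)$ for all $\alpha\in t\cap M_n$. By (1), there is $z\in\mathbb Z_p$ such that
$$q'\Vdash\ \dot g(a)\equiv z+\sum_{\alpha\in t\setminus M_n}a(x_\alpha)\dot\eta(\alpha)\pmod{p^{k+1}}.$$
Since $s(q')\subseteq M_n$, we are free to assign the values of $\eta$ on $t\setminus M_n$. The assignments produce at least two residues modulo $p^{k+1}$, so one of them produces a residue different from $m$. Adding it to $q'$ gives a condition in $R$, since $t$ is contained in some $M_l$. This proves the claim.

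By Lemma 4.2, some decreasing sequence belonging to $U$ meets every $D_m$. Its union is a condition below $q_0$ that forces $\dot g(a)\notin\mathbb Z$, a contradiction.

**Case (I).** We find $\delta\in S$ and $q\le q_0$ with $s(q)\subseteq\delta$ and the following property: two generic functions that extend $q$ and differ only at $(0,\delta)$ give the same value to $\dot g(x_\alpha)$ for every $\alpha<\delta$.

* In setting (a) with $\lambda=\omega_1$, take $\delta\in S\cap C$. By (6), for each $\alpha<\delta$ the conditions deciding $\dot g(x_\alpha)$ are dense in $\{r\in Q\cap N_\delta:r\le q_0\}$. Let $q$ be the union of a sequence given by Lemma 4.2.
* In setting (a) with $\lambda\ge\omega_2$, choose for each $\alpha$ a maximal antichain $I_\alpha$ below $q_0$ of conditions deciding $\dot g(x_\alpha)$. Each has size at most $\aleph_1$. So there is $\delta\in S$ with $s(r)\subseteq\delta$ for $r=q_0$ and for all $r\in\bigcup_{\alpha<\delta}I_\alpha$. Take $q=q_0$.
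* In setting (b), build a decreasing sequence $\langle q_\alpha:\alpha<\lambda\rangle$ with $q_{\alpha+1}=\sigma(q_\alpha,\alpha)$, taking unions at limits. For club many $\delta$ we have $s(q_\delta)\subseteq\delta$. Take such a $\delta\in S$ and $q=q_\delta$.

Take a generic function extending $q$, and add $1$ to its value at $(0,\delta)$. The result is another generic function that extends $q$ and generates the same model. Let $g$ and $g'$ be the two interpretations of $\dot g$. Then $g'-g$ lifts $h_\delta$ and vanishes on $\{x_\alpha:\alpha<\delta\}$. This contradicts (5). ∎

## 5. Proof of Theorem A

Let $W=V[\Gamma][\Delta]$ be as in setting (a). The statements on cofinalities and cardinal arithmetic were noted in Section 4. The Cohen reals are needed only for the next lemma; compare [MS, Theorems 7 and 8].

**Lemma 5.1.** *$W$ satisfies $\mathsf{Max}_p(\aleph_0)$.*

*Proof.* By Lemma 2.1, we may assume $d(G)=\varphi(G)=\aleph_0$. We must show $r_p(G)\ge\theta$.

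Take a countable $M\prec H(\chi)$ containing $G$. Write the countable pure subgroup $G\cap M$ as $N\oplus F$, with $F$ free and $\operatorname{Hom}(N,\mathbb Z)=0$. If $d(N)$ is infinite, then $r_p(G)\ge r_p(N)=2^{\aleph_0}$ and we are done.

Otherwise let $Y$ be a finite $p$-basis of $N$, and put $B=G_Y=\bigcap_n(\langle Y\rangle+p^nG)$. Then $B\in M$ and $B\cap M=N$. So $(G/B)\cap M\cong F$ is free. By elementarity $G/B$ is $\aleph_1$-free. It is not free, because $d(B)$ is finite, so it is uncountable.

Let $A$ be a pure subgroup of $G/B$ of size $\aleph_1$, and let $X$ be a $p$-basis of $A$. Then $X$ is countable. By Lemma 2.1(2), it suffices to prove $r_p(A)\ge\theta$.

Every uncountable pure subgroup of $A$ has infinite dimension, since it has pure free subgroups of every finite rank. In particular $X$ is infinite.

We may assume that $A$ and $X$ lie in a model $U_1$ generated over $V[\Gamma]$ by $\aleph_1$ of the Cohen reals. Since $\theta\ge\aleph_2$, the model $W$ is an extension of $U_1$ by finite partial functions $\theta\times X\to\mathbb F_p$. The generic rows define homomorphisms $f_\xi:A\to\mathbb F_p$ for $\xi<\theta$.

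Suppose $\xi\ne\zeta$ and $f_\xi-f_\zeta$ has a lift $g$. By (1), $g$ is computed from $A$ and the countable object $g{\restriction}X$. So it has a name $\dot g$ in the countable subforcing given by countably many rows, including $\xi$ and $\zeta$.

Since this forcing is countable, some condition $c$ forces that $\dot g$ is a lift and decides $\dot g(a)$, with the same value, for uncountably many $a$. Therefore
$$D=\{a\in A:c\Vdash\dot g(a)=0\}$$
is an uncountable pure subgroup, and so has infinite dimension. Hence some $a\in D$ has $a(x)\not\equiv0\pmod p$ for an $x\in X$ not mentioned in $c$. Extend $c$ to force $(f_\xi-f_\zeta)(a)\ne0$. This is a contradiction, so the $f_\xi$ are distinct in $E(A)$. ∎

**Proof of Theorem A(1).** We prove $\mathsf{Max}_p(\lambda)$ by induction on $\lambda\le\kappa$. By Lemmas 5.1 and 2.1(4), we may assume that $G$ is $p$-reduced with $d(G)=\varphi(G)=\lambda>\aleph_0$. By (4), we need $r_p(G)\ge\nu$.

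If $\lambda$ is regular, apply Lemma 4.1 and Proposition 4.3.

Let $\lambda$ be singular. If some pure subgroup $H$ of dimension $<\lambda$ has uncountable $\varphi(H)$, then $r_p(G)\ge r_p(H)=\nu$ by induction. Otherwise Lemma 3.3, with $\rho=\aleph_1$, gives a pure $B$ of countable dimension such that $G/B$ satisfies (III). Then
$$\nu\le|E(G/B)|\le|E(G)|\cdot2^{\aleph_0}.$$
Since $2^{\aleph_0}<\nu$, we get $r_p(G)\ge\nu$. ∎

For supercompact $\kappa$, the next lemma is essentially [MS, Theorem 19]. The proof below needs only an ultrapower closed under countable sequences.

**Lemma 5.2.** *If $V$ has an $\omega_1$-strongly compact cardinal $\le\kappa$, then every $\kappa$-free group in $W$ is free.*

*Proof.* Let $G\in W$ be $\kappa$-free, with underlying set a cardinal $\lambda\ge\kappa$.

*Step 1: $G$ becomes free in a further extension.* Let $j:V\to M$ be the ultrapower by a countably complete fine ultrafilter on $\mathcal P_\kappa(\lambda)$. Then $M$ is closed under countable sequences. There is $D\in M$ with $j[\lambda]\subseteq D\subseteq j(\lambda)$ and $|D|^M<j(\kappa)$.

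By closure, $j(\mathbb P)$ is $\operatorname{Add}(\omega_1,j(\nu))\times\operatorname{Add}(\omega,j(\theta))$ as computed in $V$. Conditions are countable, so $j$ maps $\mathbb P$ isomorphically onto the factor with coordinates $j[\nu]$ and $j[\theta]$. Force over $W$ with the complementary factor $Q'\times\mathbb C'$, where $Q'$ has countable conditions and $\mathbb C'$ has finite conditions. This gives $W'=V[K]$, where $K$ is $j(\mathbb P)$-generic and contains $j[\Gamma\times\Delta]$.

So $j$ lifts to an elementary embedding $W\to M[K]$. In $M[K]$ the group $j(G)$ is $j(\kappa)$-free, so its subgroup generated by $D$ is free. In $W'$, the map $j{\restriction}\lambda$ embeds $G$ in this subgroup. Thus $G$ is free in $W'$.

*Step 2: stationary sets are preserved.* The models $W$ and $W'$ have the same cofinalities as $V$. The poset $Q'\times\mathbb C'$ is $\aleph_2$-c.c. in $W$, so it preserves stationary subsets of regular cardinals $\ge\aleph_2$. Since $\mathbb C'$ is c.c.c. in every model, it remains to show that $Q'$ preserves each stationary $S\subseteq\omega_1$ in $W$.

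Let $q_0\in Q'$ force that $\dot C$ is a club in $\omega_1$. In $W$, choose a function assigning to each $q\le q_0$ and $\alpha<\omega_1$ a pair $(q',\beta)$ with $q'\le q$, $\beta>\alpha$ and $q'\Vdash\beta\in\dot C$. In $V[\Gamma]$, take a continuous $\omega_1$-chain of countable elementary submodels, covering $\omega_1$, that contain $q_0$, the posets and a Cohen name for this function. Some model $N$ in the chain has $\delta=N\cap\omega_1\in S$. As in (6), $N$ is closed under the function.

For each $\alpha<\delta$, the conditions forcing $\dot C\cap(\alpha,\delta)\ne\emptyset$ are thus dense in $\{q\in Q'\cap N:q\le q_0\}$. The poset $Q'$ is countably closed in $V[\Gamma]$. So Lemma 4.2 gives a condition below $q_0$ forcing $\delta\in\dot C$.

*Step 3: a group in $W$ that is free in $W'$ is free in $W$.* This is the usual argument; compare [BLS, Lemma 6.2]. Let $H$ be a counterexample of least size $\mu$. By minimality, $H$ is $\mu$-free in $W$. By Pontryagin's criterion and singular compactness, $\mu$ is uncountable and regular.

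In $W$, take a filtration of $H$ with stationarily many non-free factors. These factors remain non-free in $W'$ by minimality, and their set of indices remains stationary by Step 2. So $H$ is not free in $W'$, a contradiction.

Steps 1 and 3 show that $G$ is free in $W$. ∎

**Proof of Theorem A(2).** Part (1), Lemma 5.2 and Theorem C give $(M_p)$ for all torsion-free groups and all $p$. Proposition 3.5 gives $(M_0)$. ∎

**Proof of the Corollary.** First force CH with $\operatorname{Add}(\omega_1,1)$, which has size $2^{\aleph_0}$. Countably complete ultrafilters are $(2^{\aleph_0})^+$-complete. By the Lévy–Solovay argument they generate countably complete ultrafilters in the extension, so $\omega_1$-strong compactness is preserved. Now apply Theorem A with $\theta=\aleph_2$ and a sufficiently large regular $\kappa=\kappa^{\aleph_0}$. ∎

## 6. Proof of Theorem B

Start with GCH, and apply Theorem A(1) with $\theta=\kappa=\aleph_2$ and $\nu=\aleph_3$. The resulting model satisfies $\mathsf{Max}_p(\aleph_2)$ for all $p$, $2^{\aleph_0}=\aleph_2$, and $2^\lambda=\lambda^+$ for $\lambda\ge\aleph_2$.

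Over this model, force with the Easton support iteration that uses $\operatorname{Add}(\lambda,\lambda^+)$ at each regular $\lambda\ge\aleph_3$. Call the final model $W^*$. We use the standard properties of this iteration (see [Cu] for the method):

* It preserves ZFC, cofinalities and the continuum function, and adds no subsets of $\aleph_2$.
* Just before stage $\lambda$ we have $\lambda^{<\lambda}=\lambda$.
* The stages after $\lambda$ add no subsets of $\lambda$.

In $W^*$, a $p$-reduced group of dimension $\le\lambda$ has size $\le\lambda$ whenever $\lambda\ge\aleph_2$ is regular. Such a group, its subquotients and their homomorphisms to $\mathbb Z$ and $\mathbb F_p$ are coded by subsets of $\lambda$. In particular $\mathsf{Max}_p(\aleph_2)$ still holds in $W^*$.

We claim that in $W^*$, for regular $\lambda\ge\aleph_3$,
$$\text{if $\mathsf{Max}_p(\mu)$ holds for all $\mu<\lambda$, then $\mathsf{Max}_p(\lambda)$ holds.}\tag{7}$$
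Let $G$ be $p$-reduced with $d(G)=\varphi(G)=\lambda$. By Lemma 4.1 it satisfies (I) or (II). The model obtained just after stage $\lambda$ has the same subsets of $\lambda$ as $W^*$. So it contains a copy of $G$ satisfying the same condition, and it computes $E(G)$ correctly. Proposition 4.3, in setting (b), gives $r_p(G)\ge\lambda^+=2^\lambda$. This proves (7).

For part (1), note that $\beth_\omega=\aleph_\omega$ in $W^*$. By (7), $\mathsf{Max}_p(\aleph_n)$ holds for all $n$. By Proposition 3.4, a counterexample to $(M_p)$ with $\varphi(G)=\aleph_\omega$ has size greater than $\aleph_\omega$. So $(M_p)$ holds for all torsion-free groups of size $\le\aleph_\omega$. Proposition 3.5 gives $(M_0)$ for these groups.

For part (2), suppose $*(\mu)$ fails for every singular $\mu\le\lambda$ of cofinality $\omega$. Then $\mathsf{Max}_p(\lambda)$ follows by induction, using (7) at regular cardinals and Proposition 3.4 at singular cardinals. Conversely, every singular $\mu$ in $W^*$ is a strong limit with $2^\mu=\mu^+$. So if $*(\mu)$ holds for some singular $\mu\le\lambda$ of cofinality $\omega$, Fact 1.1 refutes $\mathsf{Max}_p(\lambda)$. ∎
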